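\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\1{\mathbf 1}

\begin{document}
\title{Matched Subspace Detection with Missing Data:\\ A Corrected Residual and the Sharp Number of Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $y$ be the component of a vector outside a known $r$-dimensional subspace $S$. We ask how many randomly chosen entries of the vector are needed to estimate $\|y\|^2$ with relative error $\epsilon$ and failure probability $\delta$. We find the bias of the projection residual studied by Balzano, Recht and Nowak, and we construct a corrected residual that is asymptotically optimal among all estimators. With $\mu$ denoting coherence, the minimax number of samples as $\epsilon,\delta\to0$ is
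$$(1+o(1))\max\{r\mu(S)\log(r/\delta),\ 2(\mu(y)-1)\epsilon^{-2}\log(1/\delta)\},$$
uniformly in $r$, in $\mu(S)$, and in $\mu(y)$ bounded away from one. We also obtain the sharp number of samples for the uncorrected residual, which can be polynomially larger.
\end{abstract}

\section{Introduction}

A matched subspace detector decides whether a signal $v\in\R^n$ belongs to a subspace $S$ by measuring the energy of its component $y$ outside $S$ \cite{SF}. Balzano, Recht and Nowak \cite{BRN} showed that this energy can be estimated from $m\ll n$ random entries. Their theorem compares the least-squares residual of those entries with $\frac mn\|y\|^2$. It assumes $m\ge\frac83r\mu(S)\log(2r/\delta)$, where $r=\dim S$ and $\mu$ is the coherence. Its lower bound subtracts from $m$ a term of order $r\mu(S)\mu(y)\log(1/\delta)$.

Krishnamurthy and Singh \cite{KS13,KS14} improved the dependence on $\mu(y)$. In \cite{KS14}, the strongest version we know, the subtracted term has order $r\mu(S)\log^2(1/\delta)$ and the sampling condition is retained. Dicker \cite{Dicker} and Kong and Valiant \cite{KV} estimate unexplained variance from fewer than $r$ samples, but their errors scale with $\|v\|^2$, which may be far larger than $\|y\|^2$. Debiasing of subsampled least-squares solutions is studied in \cite{NGDL}.

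How many entries does the best possible estimator need? There are two evident costs. The sample must be large enough to determine a vector of $S$, and it must be large enough to estimate $\|y\|^2$ even if the component in $S$ were known. We prove that the answer is asymptotically the larger of these two costs, with constant one. The residual of \cite{BRN} does not achieve this, because its bias carries a third cost, $r\min\{\mu(S),\mu(y)\}/\epsilon$. A correction removes that cost.

Section~\ref{sec:est} defines the corrected residual. Section~\ref{sec:main} gives nonasymptotic bounds for both residuals, based on three lemmas whose proofs are deferred to the Appendix. Section~\ref{sec:disc} states the sharp sample sizes, and Section~\ref{sec:det} treats detection.

\section{Energy Estimation from Incomplete Data}\label{sec:est}

Write $v=x+y$ with $x\in S$ and $y\in S^\perp$. The indices $\Omega(1),\dots,\Omega(m)$ are independent and uniform on $\{1,\dots,n\}$, and $v_\Omega\in\R^m$ lists the corresponding entries in the order drawn. Let the columns of $U$ be an orthonormal basis of $S$, and let $U_\Omega$ list its sampled rows. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm. Put
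$$u_k=\sqrt n\,U^Te_{\Omega(k)},\qquad z_k=y_{\Omega(k)},\qquad K=n\max_j\|P_Se_j\|^2,\qquad \eta=1/K .$$
Let $P_{S_\Omega}$ be the orthogonal projection onto the range of $U_\Omega$, and let $Q=I-P_{S_\Omega}$. The statistic of \cite{BRN} is
$$R=\|v_\Omega-P_{S_\Omega}v_\Omega\|^2=\|Qv_\Omega\|^2 .$$
It does not depend on $x$. However, the fit also absorbs part of $y_\Omega$, so $R$ tends to be too small.

To correct this, let $L$ be the strictly lower triangular $m\times m$ matrix with $L_{kj}=\eta\,u_k^Tu_j$ for $j<k$, and define
$$T_\circ=v_\Omega^TQ\,(I+QLQ)^{-1}Qv_\Omega .$$
Our estimator $T$ is the average of $T_\circ$ over $N=\lceil(m/K)^4\rceil$ independent, uniformly random reorderings of the sample. It depends only on $S$ and the data.

The inverse always exists. If $Qf=f$, then $\sum_kf_ku_k=0$, and expanding the squared norm of this sum gives
$$f^T(I+L)f=\sum_k\bigl(1-\tfrac12\eta\|u_k\|^2\bigr)f_k^2\ \ge\ \tfrac12\|f\|^2 .$$
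On the kernel of $Q$, the matrix $I+QLQ$ acts as the identity. Now take $f=(I+QLQ)^{-1}Qv_\Omega$. Then $Qf=f$ and $T_\circ=y_\Omega^Tf=f^T(I+L)f$. Hence $T$ is nonnegative, does not depend on $x$, and vanishes exactly when $R$ does.

The vector $y_\Omega-(I+L)f$ lies in the range of $U_\Omega$, so its $k$th entry is $u_k^T\xi_0$ for some $\xi_0\in\R^r$. Setting $\xi_k=\xi_{k-1}+\eta f_ku_k$ gives $f_k=z_k-u_k^T\xi_{k-1}$, and therefore
\begin{equation}\label{orbit}
\xi_k=(I-\eta u_ku_k^T)\xi_{k-1}+\eta z_ku_k,\qquad \xi_m=\xi_0,\qquad
T_\circ=\|y_\Omega\|^2-\sum_{k=1}^mz_ku_k^T\xi_{k-1}.
\end{equation}
Thus $f$ lists the prediction errors along a periodic orbit of the cyclic Kaczmarz, or LMS, iteration. Running the iteration on $v_\Omega$ yields the same $f$, so $T_\circ$ can be computed in $O(mr^2)$ operations.

The reason for the construction is that $\E z_ku_k=0$. The last sum in \eqref{orbit} would have mean zero if $\xi_{k-1}$ were independent of the $k$th sample. It depends on that sample only through earlier laps, which the iteration has nearly forgotten. When $S$ consists of the constant vectors, $T_\circ$ is the cyclic form of von Neumann's successive difference statistic \cite{vN}. Its mean over all orderings is then $\frac m{m-1}R$, which is Bessel's correction.

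The periodic orbits and their triangular description are classical \cite{BE,CEG}. So are the energy relations for the iteration \cite{HSK} (see also \cite{Yaida}) and its mean-square contraction \cite{SV}. We have not seen them used to build this estimator.

\section{Main Theorem}\label{sec:main}

The coherences \cite{CR} are $\mu(S)=K/r$ and $\mu(y)=n\|y\|_\infty^2/\|y\|^2$. We abbreviate $\nu=\mu(y)$. The bias of $R$ is governed by
$$D=\frac{n}{\|y\|^2}\sum_{j=1}^n y_j^2\,\|P_Se_j\|^2\ \le\ r\min\{\mu(S),\mu(y)\}.$$
If $y=0$ then $R=T=0$, so assume $y\neq0$.

\begin{theorem}\label{main}
For every $\tau\in(0,1]$ there is a constant $C_\tau$ with the following property. Let $0<\delta\le\frac12$ and
$$m\ge(1+\tau)\,r\mu(S)\log(C_\tau r/\delta).$$
Then, with probability at least $1-\delta$,
\begin{align}
\bigl|T-\|y_\Omega\|^2\bigr|&\le\beta\,\frac mn\|y\|^2,\label{oracle}\\
\Bigl|T-\frac mn\|y\|^2\Bigr|&\le(\alpha+\beta)\frac mn\|y\|^2,\label{Tb}\\
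\Bigl|R-\frac{m-D}n\|y\|^2\Bigr|&\le\frac{(\alpha+\beta)m+\gamma D}{n}\|y\|^2,\label{Rb}
\end{align}
where $t=\log(4/\delta)$ and
$$\alpha=\sqrt{\frac{2(\mu(y)-1)t}{m}},\qquad
\beta=C_\tau\frac{\sqrt{r\mu(S)\mu(y)\,t}+\mu(y)\,t}{m},\qquad
\gamma=C_\tau\sqrt{\frac{r\mu(S)}{m}} .$$
\end{theorem}

\begin{proof}
Scale so that $\|y\|^2=n$. The pairs $(u_k,z_k)$ are independent copies of a pair $(u,z)$ with
\begin{equation}\label{model}
\E uu^T=I,\qquad \E zu=0,\qquad \E z^2=1,\qquad \|u\|^2\le K,\qquad z^2\le\nu,
\end{equation}
and $D=\E z^2\|u\|^2$. Put
$$Y=\sum_{k=1}^m z_k^2,\qquad G=\sum_{k=1}^m u_ku_k^T,\qquad \ell=m/K,\qquad p=\log(40/\delta),\qquad\Lambda=\sqrt{K\nu p}+\nu p .$$
Below, $C$ denotes constants depending only on $\tau$, and $C_0$ denotes absolute constants. Both may change from line to line. By enlarging $C_\tau$ we may assume that $p+\log r\le\ell$ and that $\ell$ exceeds any given function of $\tau$. With $c=\tau/8$, the hypothesis gives
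\begin{equation}\label{slack}
r\le\delta e^{(1-4c)\ell}.
\end{equation}
Choose $\theta\in(0,1)$ with $\theta-\theta\log\theta\le c$, and set $\kappa=\theta/2$. The matrix Chernoff bound (Theorem~\ref{chernoff}) and \eqref{slack} show that, for any fixed set $A$ of at least $(1-c)m$ positions,
\begin{equation}\label{gram}
\P\Bigl[\sum_{k\in A}u_ku_k^T\not\succeq\kappa mI\Bigr]\le re^{-(1-2c)\ell}\le\delta e^{-2c\ell}.
\end{equation}

We next split the last sum in \eqref{orbit} into a recent part and a remainder. Extend $u_k,z_k,\xi_k$ to all integers $k$ with period $m$. For $j\le k$ let
$$\Pi_{j,k}=(I-\eta u_ku_k^T)\cdots(I-\eta u_{j+1}u_{j+1}^T),\qquad
\zeta_{j,k}=\eta\sum_{j<i\le k}\Pi_{i,k}u_iz_i ,$$
with $\Pi_{k,k}=I$. Each $\Pi_{j,k}$ is a contraction, and $\xi_k=\Pi_{j,k}\xi_j+\zeta_{j,k}$. Cut the cycle into $J=\lceil4/c\rceil$ blocks at the points $a_i=\lfloor im/J\rfloor$. Each block has at least $b=\lfloor m/J\rfloor\ge m/(2J)$ elements, and any $J-3$ consecutive blocks have at least $(1-c)m$. Define $M$ and $\mathcal E$ by
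$$M=\sum_{i=0}^{J-1}\ \sum_{a_i<k\le a_{i+1}}z_ku_k^T\zeta_{a_{i-J+3},\,k-1},\qquad T_\circ=Y-M-\mathcal E .$$
Three lemmas control these quantities.

\begin{lemma}\label{lemR}
Assume only \eqref{model}, $p\ge2$ and $p+\log r\le2\ell$. With probability at least $1-3e^{-p}$,
$$R\le Y-D+C_0(D\ell^{-1/2}+\Lambda),$$
and, if $G\succeq\kappa mI$, also $R\ge Y-D-C_0\kappa^{-1}(D\ell^{-1/2}+\Lambda)$.
\end{lemma}

\begin{lemma}\label{lemE}
With probability at least $1-5J\delta e^{-c\ell}$, we have $|\mathcal E|\le2J^2e^{-c\ell}\sqrt{\nu Y}$.
\end{lemma}

\begin{lemma}\label{lemM}
Let $M_1,\dots,M_N$ be the values of $M$ for the $N$ random orderings. With probability at least $1-\delta/8$, we have $|N^{-1}\sum_iM_i|\le C\Lambda$.
\end{lemma}

Since $\operatorname{Var}(z^2)\le\nu-1$, Bernstein's inequality gives $|Y-m|\le\alpha m+\nu t$ with probability at least $1-\delta/2$. On this event $Y\le C(K\ell+\nu p)$, so the bound in Lemma~\ref{lemE} is at most $C\Lambda$.

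Each reordered sample has the law of the original one. Hence Lemma~\ref{lemE} holds for all $N\le2\ell^4$ orderings except with probability $10J\ell^4e^{-c\ell}\delta\le\delta/8$. With Lemma~\ref{lemM} this gives $|T-Y|\le C\Lambda$. Since $p\le3t$, we obtain \eqref{oracle} and \eqref{Tb}.

Lemma~\ref{lemR} and \eqref{gram} give \eqref{Rb}, at an additional failure probability of at most $\delta/8$. The total failure probability is less than $\delta$.
\end{proof}

\section{Discussion and Optimality}\label{sec:disc}

Inequality \eqref{oracle} compares $T$ with the statistic $\|y_\Omega\|^2$ that one would use if $x$ were known. That statistic has relative fluctuations of size $\alpha$ in the worst case. When $\mu(y)$ is bounded away from one, $\beta$ is of order $\alpha(\sqrt{K/m}+\alpha)$, which is negligible in comparison.

For $R$, inequality \eqref{Rb} lowers the sampling constant of \cite{BRN,KS13,KS14} from $\frac83$ to $1+\tau$. It also identifies the leading subtracted term as $D$, with no factor depending on $\delta$, and shows that this loss actually occurs.

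To state the optimality of these bounds, fix $r$, $\mu_0\ge1$ and $\nu_0>1$. Consider all instances $(n,S,v)$ with $\dim S=r$, $\mu(S)\le\mu_0$, and either $y=0$ or $\mu(y)\le\nu_0$. An estimator may be randomized and may know $S$ and all the parameters. Call it \emph{accurate} if, on every instance, it lies within $\epsilon\|y\|^2$ of $\|y\|^2$ with probability at least $1-\delta$. Let $m^*$ be the least $m$ for which an accurate estimator exists, and let $m_R$ be the least $m$ for which $\frac nmR$ is accurate.

Define $\lambda$ by $\P[|\mathcal N(0,1)|>\lambda]=\delta$, so that $\lambda^2\sim2\log(1/\delta)$ as $\delta\to0$. Put
$$m_0=r\mu_0\log(r/\delta),\qquad V=(\nu_0-1)\lambda^2,\qquad D_0=r\min\{\mu_0,\nu_0\}.$$

\begin{theorem}\label{sharp}
Let the parameters vary in any way such that $\epsilon\to0$, $r/\delta\to\infty$, $\delta\le\frac14$, and $\nu_0$ stays bounded away from $1$. Then
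$$m^*=(1+o(1))\max\{m_0,\ V/\epsilon^2\},$$
and $\frac nmT$ attains this. If also $\delta\to0$, then
$$m_R=(1+o(1))\max\{m_0,\ m_1\},$$
where $m_1$ is the positive solution of $\epsilon m_1=D_0+\sqrt{Vm_1}$.
\end{theorem}

The proof is in the Appendix. As an example, fix the coherences and take $\epsilon=r^{-1/2}$ and $\delta=1/\log r$. Then $T$ needs about $\mu_0r\log r$ samples, whereas $R$ needs about $\min\{\mu_0,\nu_0\}r^{3/2}$.

The formula for $m^*$ also holds for sampling without replacement. From $m$ distinct random indices one can simulate $m$ independent ones, by repeating earlier indices with the appropriate probabilities. In the other direction, the lower bounds allow arbitrarily large $n$, and the two sampling models agree as $n\to\infty$.

\section{Matched Subspace Detection}\label{sec:det}

Consider testing $\mathcal H_0:v\in S$ against $\mathcal H_1:v\notin S$. The test that rejects when $T>0$, or equivalently when $R>0$, has no false alarms. Under the hypothesis of Theorem~\ref{main}, it detects with probability at least $1-\delta$ whenever $\alpha+\beta<1$. The following converse adapts the coupon collector construction of Cand\`es and Tao \cite{CT}.

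\begin{lemma}\label{coupon}
For all $r$ and $\mu_0\ge1$ there is a subspace $S$ of dimension $r$ with $\mu(S)\le\mu_0$ and $\1\in S^\perp$ that has the following property. Any test between $v\in S$ and $v\in\1+S$ whose two worst-case error probabilities are at most $\delta\le\frac14$ requires $m\ge r\mu_0\log(r/(4\delta))$.
\end{lemma}

Consequently, if $r/\delta\to\infty$ and $\nu_0\log(1/\delta)=o(m_0)$, then $(1+o(1))m_0$ samples are necessary and sufficient for detection. In the same regime they suffice for estimation to any fixed relative error.

The proof of Theorem~\ref{main} uses only \eqref{model}, so it also covers bounded noise. Suppose each observation has independent additive noise with mean zero, variance $s^2$ and magnitude at most $B$. Then \eqref{Tb} holds with $\|y\|^2$ replaced by $\|y\|^2+ns^2$ and $\mu(y)$ replaced by $n(\|y\|_\infty+B)^2/(\|y\|^2+ns^2)$.

\section{Conclusion}

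Once the sample passes the coupon collector threshold, the unknown component in $S$ has no first-order effect on how well the energy outside $S$ can be estimated. We have not optimized $C_\tau$ and make no claim about performance at moderate sizes. We also have not determined the sharp constant in the regimes left out of Theorem~\ref{sharp}, such as $\nu_0\to1$, or fixed $\epsilon$ with $\nu_0$ comparable to $r\mu_0$.

\appendices
\section{Useful Inequalities}

For a random scalar, vector or matrix $X$, write $\|X\|_{L^p}=(\E\|X\|^p)^{1/p}$. We use Markov's inequality in the form $\P[\|X\|>e\|X\|_{L^p}]\le e^{-p}$.

\begin{theorem}[Matrix Chernoff \cite{Tropp}]\label{chernoff}
Let $G_w$ be a sum of $w$ independent copies of $uu^T$, where $u\in\R^r$, $\E uu^T=I$ and $\|u\|^2\le K$. For $0<\theta<1$,
$$\P[\lambda_{\min}(G_w)\le\theta w]\le re^{-(1-\theta+\theta\log\theta)w/K}.$$
Moreover, $\E\operatorname{tr}e^{G_w/K}\le re^{(e-1)w/K}$.
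\end{theorem}

\begin{theorem}[Talagrand's inequality, moment form \cite{Tal,BLM}]\label{tal}
Let $X_1,\dots,X_w$ be independent copies of a centered random vector $X$ in a Euclidean space. Suppose $\|X\|\le B$ and $\E\langle a,X\rangle^2\le\sigma^2$ for all unit vectors $a$. For $p\ge2$,
$$\Bigl\|\sum_kX_k\Bigr\|_{L^p}\le C_0\bigl(\sqrt{w\,\E\|X\|^2}+\sigma\sqrt{wp}+Bp\bigr).$$
\end{theorem}

\begin{theorem}[Burkholder \cite{Burk}]\label{burk}
For real martingale differences $d_k$ and $p\ge2$, we have $\|\sum d_k\|_{L^p}\le p\,\|(\sum d_k^2)^{1/2}\|_{L^p}$.
\end{theorem}

\begin{theorem}[Kolmogorov's exponential bounds {\cite[Section 5.2]{Stout}}]\label{kol}
Let $X$ be binomial with variance $s^2$. If $h\to\infty$ and $h/s\to0$, then both $\P[X-\E X>hs]$ and $\P[X-\E X<-hs]$ equal $e^{-(1+o(1))h^2/2}$.
\end{theorem}

We record two consequences of Theorem~\ref{tal}, valid under \eqref{model} when $p\le2\ell$. Let $\Sigma=\E z^2uu^T$, so that $\Sigma\preceq\nu I$ and $\operatorname{tr}\Sigma=D\le K$. For a set $A$ of positions put $g_A=\sum_{k\in A}z_ku_k$. For any fixed matrix $H$ with $r$ columns,
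\begin{equation}\label{lin}
\|Hg_A\|_{L^p}\le C_0\sqrt m\,\bigl(\|H\Sigma^{1/2}\|_F+\|H\|\sqrt{\nu p}\bigr).
\end{equation}
Indeed, the last term in Theorem~\ref{tal} is $\|H\|\sqrt{K\nu}\,p\le\|H\|\sqrt{2m\nu p}$.

Now let $A$ and $A'$ be disjoint, and let $H$ be $r\times r$. Condition on $g_{A'}$ and apply \eqref{lin} to the row vector $(Hg_{A'})^T$. Then apply it to $Hg_{A'}$. This gives
\begin{equation}\label{bil}
\|g_A^THg_{A'}\|_{L^p}\le C_0\sqrt{m\nu p}\,\|Hg_{A'}\|_{L^p}\le C_0\,m\|H\|\Lambda .
\end{equation}

\section{Supporting Lemmas and Proofs}

\begin{proof}[Proof of Lemma~\ref{lemR}]
Let $g=\sum_kz_ku_k$ and $\Delta=G-mI$. We have $R=\min_\xi\sum_k(z_k-u_k^T\xi)^2$, and the choice $\xi=g/m$ gives
$$R\le Y-\|g\|^2/m+\|g\|\|\Delta g\|/m^2 .$$
If $G\succeq\kappa mI$, then $R=Y-g^TG^{-1}g$ and $G^{-1}=(I-G^{-1}\Delta)/m$, so
$$R\ge Y-\|g\|^2/m-\|g\|\|\Delta g\|/(\kappa m^2).$$
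By Markov's inequality, it suffices to prove the three bounds
$$\|g\|_{L^p}\le C_0\sqrt m(\sqrt D+\sqrt{\nu p}),\qquad
\bigl\|\|g\|^2-mD\bigr\|_{L^p}\le C_0m\Lambda,\qquad
\|\Delta g\|_{L^p}\le C_0m^{3/2}\Gamma,$$
where $\Gamma=\sqrt{D/\ell}+\sqrt{\nu p}$. The first is \eqref{lin}.

For the others we decouple. Let $\E_A$ denote the average over all subsets $A\subset\{1,\dots,m\}$, and let $\Delta_A=\sum_{k\in A}(u_ku_k^T-I)$. Then
$$\|g\|^2=\sum_kz_k^2\|u_k\|^2+4\E_A\,g_A^Tg_{A^c},\qquad
\Delta g=\sum_k(\|u_k\|^2-1)z_ku_k+4\E_A\,\Delta_Ag_{A^c}.$$
The variable $z^2\|u\|^2$ has mean $D$, variance at most $K\nu D$, and size at most $K\nu$. Theorem~\ref{tal} and \eqref{bil} therefore give the second bound.

Consider the first sum in $\Delta g$. For a unit vector $a$, we have
$$|\E(\|u\|^2-1)z\,u^Ta|=|\E\|u\|^2z\,u^Ta|\le\sqrt{KD}.$$
So the mean of the sum has norm at most $m\sqrt{KD}$. Since $|\|u\|^2-1|\le K$, Theorem~\ref{tal} bounds the centered sum in $L^p$ by $C_0K\sqrt m(\sqrt D+\sqrt{\nu p})$. Both quantities are at most $C_0m^{3/2}\Gamma$.

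For the remaining term, condition on $\Delta_A$ and use \eqref{lin}:
$$\|\Delta_Ag_{A^c}\|_{L^p}\le C_0\sqrt m\Bigl(\bigl\|\|\Delta_A\Sigma^{1/2}\|_F\bigr\|_{L^p}+\|\Delta_A\|_{L^p}\sqrt{\nu p}\Bigr).$$
Here $\|\Delta_A\|\le m+\|G\|$, and Theorem~\ref{chernoff} gives $\|G\|_{L^p}\le K(\log r+2\ell+p)\le4m$.

The centered matrix $X=(uu^T-I)\Sigma^{1/2}$ satisfies $\E\|X\|_F^2\le KD$ and $\|X\|_F\le2K\sqrt\nu$. If $\|H\|_F=1$, then
$$\E\langle H,X\rangle^2\le\E(u^T\Sigma^{1/2}H^Tu)^2\le K\nu\,\E\|H^Tu\|^2=K\nu .$$
Theorem~\ref{tal}, applied in the Frobenius norm, bounds the $L^p$ norm of $\|\Delta_A\Sigma^{1/2}\|_F$ by
$$C_0\bigl(\sqrt{mKD}+\sqrt{mK\nu p}+K\sqrt\nu\,p\bigr)\le C_0m\Gamma.$$
This proves the third bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemE}]
Since $\eta\|u\|^2\le1$, every vector $w$ satisfies
\begin{equation}\label{step}
\|(I-\eta uu^T)w\|^2\le\|w\|^2-\eta(u^Tw)^2 .
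\end{equation}
For $0\le k-j\le m$ the samples in $(j,k]$ are independent, so $\E\|\Pi_{j,k}w\|^2\le(1-\eta)^{k-j}\|w\|^2$ for fixed $w$. The terms of $\zeta_{j,k}$ are orthogonal in $L^2$, because the earlier of any two terms contains an independent centered factor $u_iz_i$. Hence
$$\E\|\zeta_{j,k}\|^2\le\eta^2D\sum_{d\ge0}(1-\eta)^d=\eta D\le\eta r\nu .$$

Let $W_s=\Pi_{a_s,a_{s+J-3}}$, which has period $J$ in $s$. It is independent of $\zeta_{a_{s-1},a_s}$, so by \eqref{slack},
$$\E\|W_s\|_F^2\le re^{-(1-c)\ell}\le\delta e^{-3c\ell},\qquad
\E\|W_s\zeta_{a_{s-1},a_s}\|^2\le\eta\nu\delta e^{-3c\ell}.$$
By Markov's inequality, outside an event of probability $5J\delta e^{-c\ell}$ we have, for all $s$,
\begin{equation}\label{good}
\|W_s\|\le\tfrac12,\qquad \|W_s\zeta_{a_{s-1},a_s}\|\le\sqrt{\eta\nu}\,e^{-c\ell}.
\end{equation}

Following the orbit for one lap and multiplying by $W_s$ gives
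$$W_s\xi_{a_s}=W_s\,\Pi_{a_{s-J},a_s}\xi_{a_s}+\sum_{j=s-J+1}^{s}\Pi_{a_j,a_{s+J-3}}\,\zeta_{a_{j-1},a_j}.$$
The matrix $\Pi_{a_{s-J},a_s}$ is a contraction times $W_s$, and $\Pi_{a_j,a_{s+J-3}}$ is a contraction times $W_j$. Thus \eqref{good} implies
$$\|W_s\xi_{a_s}\|\le\tfrac12\|W_s\xi_{a_s}\|+J\sqrt{\eta\nu}\,e^{-c\ell},\qquad\text{so}\qquad \|W_s\xi_{a_s}\|\le2J\sqrt{\eta\nu}\,e^{-c\ell}.$$

Finally, put $w_i=W_{i-J+3}\,\xi_{a_{i-J+3}}$. By the definition of $\mathcal E$,
$$\mathcal E=\sum_{i=0}^{J-1}\ \sum_{a_i<k\le a_{i+1}}z_k\,u_k^T\Pi_{a_i,k-1}w_i .$$
Telescoping \eqref{step} gives $\sum_k(u_k^T\Pi_{a_i,k-1}w_i)^2\le K\|w_i\|^2$. By Cauchy--Schwarz, $|\mathcal E|\le\sqrt{KY}\sum_i\|w_i\|$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemM}]
A bar will denote the average over all $m!$ orderings of the sample. This operation preserves expectations and does not increase $L^p$ norms. We first compare $N^{-1}\sum M_i$ with $\overline M$, and then bound $\overline M$.

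\emph{Step 1: $N$ orderings suffice.} Fix $j$ and write $s_k=u_k^T\zeta_{j,k-1}$. Since $\zeta_{j,k}=\zeta_{j,k-1}+\eta(z_k-s_k)u_k$,
$$K\bigl(\|\zeta_{j,k}\|^2-\|\zeta_{j,k-1}\|^2\bigr)\le2s_k(z_k-s_k)+(z_k-s_k)^2=z_k^2-s_k^2 .$$
Hence the sum of $s_k^2$ over at most one lap starting at $j$ is at most $Y$.

Each of the $J$ inner sums in $M$ involves $J-2$ consecutive blocks, so its samples are independent. It is therefore a martingale, and its quadratic variation is at most $\nu Y$. Theorem~\ref{tal} gives $\|Y\|_{L^p}\le C_0(m+\nu p)$, and Theorem~\ref{burk} then gives $\|M\|_{L^p}\le Cp\sqrt{\nu(m+\nu p)}$.

Given the sample, the variables $M_i-\overline M$ are independent and centered. Using Theorem~\ref{burk} again, with $N\ge\ell^4$ and $p\le\ell$, we get
\begin{equation}\label{mc}
\Bigl\|\frac1N\sum_iM_i-\overline M\Bigr\|_{L^p}\le\frac{2p}{\sqrt N}\|M\|_{L^p}\le\frac{Cp^2}{\ell^2}\sqrt{\nu(K\ell+\nu p)}\le C\Lambda .
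\end{equation}

\emph{Step 2: a bilinear representation.} We use a rearrangement in the spirit of Hoeffding's representation of U-statistics \cite{Hoef}. Expanding $\zeta$ writes $M$ as a sum of terms $\eta\,z_ku_k^T\Pi_{j,k-1}u_jz_j$ with lag $d=k-1-j\le m-2b$. Let $m\vartheta_d$ be the number of terms with lag $d$, so that $0\le\vartheta_d\le1$. Each term with lag $d$ is the same function of $d+2$ distinct positions. Its average over orderings therefore depends only on $d$, whichever positions are used.

Call the first $m-2b$ positions the core, and split the others into sets $A$ and $A'$ of size $b$. Let $\widehat\Pi_d$ be the average of $\Pi_{0,d}$ over all orderings of the core. Then
$$\overline M=\frac m{b^2}\,\overline{g_A^THg_{A'}},\qquad H=\eta\sum_{d=0}^{m-2b}\vartheta_d\widehat\Pi_d ,$$
and $H$ depends only on the core.

\emph{Step 3: the norm of $H$.} Fix the core and order it uniformly at random. Write $\P'$ and $\E'$ for this randomness. Let $F_k$ be the event that $\sum_{k<i\le m-2b}u_iu_i^T\succeq\kappa mI$. These events decrease in $k$, and $F_k$ is determined by the first $k$ draws. On $F_k$, the conditional mean of $u_{k+1}u_{k+1}^T$ is at least $\kappa I$. By \eqref{step} and induction, for every fixed vector $w$,
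$$\E'\bigl[\|\Pi_{0,k}w\|^2\,\1_{F_k}\bigr]\le(1-\eta\kappa)^k\|w\|^2 .$$
Put $q=\P'[F_b^c]$ and take $k=\min\{d,b\}$. Since $\|\Pi_{0,d}w\|\le\|\Pi_{0,k}w\|$, it follows that $\|\widehat\Pi_d\|\le e^{-\eta\kappa k/2}+q$. Summing over $d$ gives
$$\|H\|\le4/\kappa+\ell e^{-\kappa\ell/(4J)}+\ell q\le C+\ell q .$$
Moreover $m-3b\ge(1-c)m$, so \eqref{gram} gives $\E q\le\delta e^{-2c\ell}$.

\emph{Step 4: conclusion.} Let $Z=|g_A^THg_{A'}|/(m\|H\|)$, with $Z=0$ if $H=0$. By \eqref{bil}, the $L^p$ norm of $Z$ conditional on the core is at most $C_0\Lambda$. Steps 2 and 3 give
$$|\overline M|\le C\,\overline Z+C\,\overline{\ell qZ},\qquad
\|\overline Z\|_{L^p}\le C_0\Lambda,\qquad
\E\,\overline{\ell qZ}\le C_0\ell e^{-2c\ell}\delta\Lambda\le C\delta\Lambda .$$
Apply Markov's inequality to these two terms and to \eqref{mc}. Each is at most $C\Lambda$ except with probability $\delta/40$.
\end{proof}

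\begin{proof}[Proof of Lemma~\ref{coupon}]
Put $K_0=r\mu_0$. Since $K_0/(K_0+1)>e^{-1/K_0}$, there is a rational $\pi$ with
$$\frac1{K_0+1}\le\pi\le\frac1{r+1},\qquad 1-\pi\ge e^{-1/K_0}.$$
Partition the coordinates into blocks $B_1,\dots,B_r$ of size $\pi n$ and a last block of size $(1-r\pi)n\ge\pi n$. Let $S$ consist of the vectors that are constant on each block and sum to zero. Then $\dim S=r$ and $n\|P_Se_j\|^2\le1/\pi-1\le K_0$.

Let $X$ count the blocks among $B_1,\dots,B_r$ that the sample misses. If $B_i$ is missed, then $\1$ agrees on the sample with $\1-\pi^{-1}\1_{B_i}\in S$. Draw $x$ from $\mathcal N(0,a^2P_S)$. For every $\Omega$ with $X>0$, the total variation distance between the laws of $x_\Omega$ and $(x+\1)_\Omega$ tends to zero as $a\to\infty$. Hence $2\delta\ge\P[X>0]$.

Since $(1-2\pi)^m\le(1-\pi)^{2m}$, we have $\E X^2\le\E X+(\E X)^2$, and so $\P[X>0]\ge\E X/(1+\E X)$. It follows that $re^{-m/K_0}\le\E X\le2\delta/(1-2\delta)\le4\delta$.
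\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix a small $\tau>0$. By passing to subsequences, we may assume that $\delta\to0$ or that $\delta\to\delta_0>0$. Note that $\nu_0\log(4/\delta)=O(V)$.

\emph{Upper bounds.} Let $m\ge(1+2\tau)\max\{m_0,V/\epsilon^2\}$. Theorem~\ref{main} eventually applies to every instance, and uniformly over instances $\beta=o(\epsilon)$ and $\gamma=o(1)$.

Suppose $\delta\to0$. Then $\alpha\le(1+o(1))\sqrt{V/m}$, so \eqref{Tb} shows that $\frac nmT$ is accurate. If also $m\ge(1+2\tau)m_1$, then $(D_0+\sqrt{Vm})/m\le\epsilon/\sqrt{1+2\tau}$, and \eqref{Rb} shows that $\frac nmR$ is accurate.

Suppose $\delta\to\delta_0$, and scale so that $\|y\|^2=n$. Applying \eqref{oracle} with a small fixed multiple of $\delta$ shows that $T-Y=o(\epsilon m)$ outside an event of arbitrarily small fixed probability. The summands of $Y$ have variance at most $\nu_0-1$ and size at most $\nu_0=o(\sqrt{Vm})$. By Lindeberg's theorem, every subsequential limit of $(Y-m)/\sqrt{(\nu_0-1)m}$ is centered normal with variance at most one. Since $\epsilon m\ge\sqrt{(1+2\tau)Vm}$, the failure probability of $\frac nmT$ is eventually below $\delta$.

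\emph{Lower bound for $m^*$.} An accurate estimator gives a test as in Lemma~\ref{coupon}, so $m^*\ge(1-o(1))m_0$. Since extra samples can be ignored, it remains to rule out $m=\lfloor(1-\tau)V/\epsilon^2\rfloor$.

Fix an integer $k_0\ge1$. Choose rationals $\pi_0<\dots<\pi_{k_0}<1$ with
$$\frac1{\nu_0}\le\pi_0\sim\frac1{\nu_0},\qquad \frac{1+\epsilon}{1-\epsilon}<\frac{\pi_j}{\pi_{j-1}}=1+(2+o(1))\epsilon .$$
Let $S$ be spanned by the indicators of $r$ equal blocks that partition the coordinates, so that $\mu(S)=1$. Under hypothesis $j$, fill each block of $v$ with a uniformly random arrangement in which a fraction $\pi_j/2$ of the entries equal $1$, the same fraction equal $-1$, and the rest vanish. Then $v=y$, $\mu(y)=1/\pi_j\le\nu_0$ and $\|y\|^2=n\pi_j$. An accurate estimator therefore identifies $j$ with error probability at most $\delta$.

Let $n\to\infty$ with all else fixed. In total variation, the observed values become independent of one another and of their positions. The number of nonzero values is then sufficient for $j$ and has law $P_j=\mathrm{Bin}(m,\pi_j)$. For each $k$ the sequence $j\mapsto P_j(k)$ is unimodal. Hence
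\begin{equation}\label{overlap}
(k_0+1)\delta\ \ge\ \sum_k\Bigl(\sum_jP_j(k)-\max_jP_j(k)\Bigr)=\sum_{j=1}^{k_0}\omega_j,\qquad
\omega_j=\sum_k\min\{P_{j-1}(k),P_j(k)\}.
\end{equation}
By monotonicity of the likelihood ratio, $\omega_j$ is the sum of the two error probabilities of a threshold test. The standard deviations of these binomials are asymptotically equal and of order $\lambda/\epsilon$. Adjacent means differ by $(2+o(1))\sqrt{1-\tau}\,\lambda$ standard deviations.

If $\delta\to0$, the threshold lies on one side of the midpoint of the two means, so Theorem~\ref{kol} gives $\omega_1\ge\delta^{1-\tau+o(1)}$. This contradicts \eqref{overlap} with $k_0=1$. If $\delta\to\delta_0$, the central limit theorem gives
$$\omega_j\ge\P\bigl[|\mathcal N(0,1)|>\sqrt{1-\tau}\,\lambda\bigr]-o(1).$$
The right side has a limit greater than $\delta_0$, which contradicts \eqref{overlap} for large $k_0$.

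\emph{Lower bound for $m_R$.} Let $\delta\to0$, and suppose that $\frac nmR$ is accurate for some $m\le(1-\tau)m_1$. The bound on $m^*$ gives $m\ge(1-o(1))\max\{m_0,V/\epsilon^2\}$.

Choose rationals $\mu\in[1,\mu_0]$ and $\nu\le\nu_0$ with $\mu\sim\mu_0$ and $\nu\sim\nu_0$. Let $S$ be spanned by the indicators of $r$ disjoint blocks of size $n/(r\mu)$. Let $y$ have $n/\nu$ nonzero entries, each equal to $\pm\sqrt\nu$, and let it sum to zero on each block. Choose its support so that it either contains, or is contained in, the union of the blocks. Then $\mu(S)=\mu$, $\|y\|^2=n$ and $D=r\min\{\mu,\nu\}\sim D_0$. Also, $Y/\nu$ has law $\mathrm{Bin}(m,1/\nu)$.

By Theorem~\ref{kol}, with probability $\delta^{(1-\tau/4)^2+o(1)}>2\delta$ we have $Y\le m-(1-\tau/4)\sqrt{Vm}$. Lemma~\ref{lemR} applies with $p=\log(40/\delta)$. Here $\ell\to\infty$ and $\Lambda=o(\sqrt{Vm})$. So, with probability greater than $\delta$,
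$$m-R\ \ge\ (1-\tau/4-o(1))\bigl(D_0+\sqrt{Vm}\bigr)\ \ge\ \frac{1-\tau/4-o(1)}{\sqrt{1-\tau}}\,\epsilon m\ >\ \epsilon m .$$
This contradicts accuracy. Together with $m_R\ge m^*$, and since $\tau$ was arbitrary, this completes the proof.
\end{proof}

\end{document}
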